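\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bigO}{\mathcal{O}}
\renewcommand{\vec}[1]{\boldsymbol{\mathbf{#1}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\gap}{gap}

\title{The Smoothed Complexity of Computing all Wardrop Equilibria:\\ A Threshold at Three Commodities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For piecewise linear edge costs, the Wardrop equilibrium of a network is a piecewise linear function of the flow demand. Klimm and Warode compute this function in output-polynomial time and show that it can have exponentially many breakpoints. We determine when this exponential size survives a small random perturbation of the free-flow travel times. Unless three commodities have pairwise distinct origins and pairwise distinct destinations, the expected number of breakpoints is polynomial in the network size and in the ratio between the range of the costs and the noise level. With three such commodities, there are networks with $m$ edges, affine costs and polynomially bounded coefficients that have $2^{\Omega(m)}$ breakpoints under \emph{every} perturbation of some inverse polynomial size. If commodities also perceive travel times with independent errors, the bound is polynomial for any number of commodities. For a single origin and affine costs, we give a bound that depends neither on the slopes nor on the range of demands. Its proof also yields a randomized pivot rule that passes a degenerate point of the homotopy method in a strongly polynomial expected number of pivots.
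\end{abstract}

\section{Introduction}

Wardrop's model \cite{wardrop} describes selfish traffic in a network whose edges become slower with their load. Each commodity $j$ sends flow from an origin $s_j$ to a destination $t_j$, and a flow is at equilibrium if all of it travels on shortest paths. For one demand vector, an equilibrium is the solution of a convex program \cite{beckmann}. Since demand varies, and since edge flows need not be monotone in it, one would like to know the equilibria for all multiples $\lambda\vec q$ of a demand vector at once. Klimm and Warode \cite{kw19,kw22} showed that for piecewise linear costs these equilibria form a piecewise linear curve. They gave output-polynomial algorithms that trace it, building on a homotopy method of Katzenelson \cite{katzenelson}.

This leaves the size of the output as the main obstacle. Klimm and Warode construct single-commodity networks whose curve has exponentially many breakpoints. In these networks, the free-flow travel times range over exponentially many orders of size, so that an additive error that is small compared with the largest of them erases almost all the others. Measured travel times always contain such errors. It is therefore natural to ask, in the spirit of the smoothed analysis of Spielman and Teng \cite{st}, whether \emph{all} equilibria of a slightly perturbed network have a description of polynomial size.

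\paragraph{Our results.}
The answer depends on the origin-destination pairs. Call three commodities \emph{disjoint} if their origins are pairwise distinct and their destinations are pairwise distinct. An adversary chooses a network with $n$ vertices and $m$ edges, the commodities, and cost functions with $T$ breakpoints in total. The free-flow travel times are then drawn independently from unimodal densities bounded by $\phi$. Let $S$ be the largest total demand considered times the sum of the maximal slopes of the cost functions. For example, $S\le m$ if all slopes and the total demand are at most one.

If there are no three disjoint commodities, the expected number of breakpoints is
\[
\bigO\big((mn+T)\,\phi S+T\big)
\]
(Theorem~\ref{thm:two}). This covers two commodities, two origins with arbitrarily many destinations, and traffic that leaves one center or heads for another. The whole curve can then be computed with an expected polynomial number of linear and convex quadratic programs. The key fact is that the shortest paths of such commodities can always be reproduced by integer edge lengths of size at most $n$. Shifting the travel times by a small multiple of these lengths keeps the equilibrium and removes all near ties between paths.

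For three disjoint commodities, perturbation does not help at all. We construct acyclic networks with affine costs and polynomially bounded coefficients that have $2^{\Omega(m)}$ breakpoints however the slopes, travel times and demands are changed by an inverse polynomial amount (Theorem~\ref{thm:three}). This matches the worst-case upper bound up to the constant in the exponent. The first commodity iterates a tent map, the second makes distant edges behave like a single resource, and the third absorbs the noise that would otherwise break the ties on which the construction rests. Together, the two theorems classify the systems of origin-destination pairs with polynomial smoothed complexity (Corollary~\ref{cor:dichotomy}).

The lower bound needs all commodities to see exactly the same travel times. If each commodity also has its own independent errors, the expected number of breakpoints is polynomial for any number of commodities (Theorem~\ref{thm:two}(ii)).

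For a single origin and affine costs, we remove the dependence on $S$. With free-flow travel times in $[0,1]$, the curve over \emph{all} demands has $\bigO(\phi nm^3\log^2m)$ breakpoints in expectation, whatever the slopes are (Theorem~\ref{thm:one}). This has a consequence for unperturbed instances. Klimm and Warode pass degenerate points either with a lexicographic rule, for which no polynomial bound is known, or by solving a convex program. We give a randomized rule that needs $\bigO(nm^3\log^2m)$ pivots in expectation (Theorem~\ref{thm:pivot}).

\paragraph{Further related work.}
The closest earlier result is due to Brunsch et al.\ \cite{brunsch}. For one commodity with constant edge costs and capacities, they show that the successive shortest path algorithm takes $\bigO(mn\phi)$ steps in expectation, in contrast to Zadeh's exponential examples \cite{zadeh}. We are not aware of earlier smoothed bounds on the equilibrium curve for load-dependent costs or several commodities. We use their perturbation model, which goes back to Beier and V\"ocking \cite{bv}, and their idea of reconstructing a solution without looking at the cost of one edge. Counting pivots through the length of a curve among randomly shifted constraints appears in work of Kelner and Spielman \cite{ks}, and wide normal cones were exploited by Dadush and H\"ahnle \cite{dh}. Our slope-free bound shows that only few scales matter, a principle known from Vavasis and Ye \cite{vy}. Smoothed bounds for the Lasso path \cite{ls} perturb a dense data matrix, which would destroy a network.

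Cominetti, Dose and Scarsini \cite{cds1,cds2} study the breakpoints of the equilibrium curve as the phase transitions of the price of anarchy. For a fixed demand, strongly polynomial algorithms are known for one commodity \cite{vegh} and for several \cite{cui}; they do not bound the number of breakpoints or of pivots.

The folding mechanism in our lower bound is in the tradition of Klee and Minty \cite{km} and Murty \cite{murty}. Itai \cite{itai} showed that two-commodity flows with capacities encode arbitrary linear programs. Our encoding is related in spirit, but has no capacities and must tolerate noise on every edge. Shortest path systems that require exponentially large weights were found by Bernstein, Bodwin and Wein \cite{bbw} and by Wang and Wein \cite{ww}. The latter also give linear integer weights for three-layer graphs with two middle vertices, which is akin to our Lemma~\ref{lem:weights}.

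\paragraph{Organization of the paper.}
After the preliminaries in \S~\ref{sec:prelim}, we treat a single origin and the pivot rule in \S~\ref{sec:one}. The upper bounds for several origins are proved in \S~\ref{sec:two} and the lower bound in \S~\ref{sec:three}. These three sections can be read independently.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a weakly connected directed graph with $n$ vertices and $m\ge2$ edges. Its incidence matrix $\vec\Gamma$ has columns $\vec\gamma_e$ with $\vec\gamma_e^\top\vec\pi=\pi_w-\pi_v$ for $e=(v,w)$. Commodity $j\in\{1,\dots,k\}$ has a weight $q_j>0$ and a non-empty set of simple paths from $s_j$ to $t_j\ne s_j$. Put $Q:=\sum_jq_j$. A flow for the parameter $\lambda$ distributes $\lambda q_j$ units over the paths of each commodity $j$. We write $\vec x_j$ for its edge flows and $\vec x=\sum_j\vec x_j$ for the total flow, so that $0\le x_e\le\lambda Q$.

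The cost of edge $e$ is $c_e=l_e(x_e)+b_e$. The \emph{offset} $b_e\ge0$ is the free-flow travel time. The function $l_e$ is continuous, strictly increasing and piecewise linear with $l_e(0)=0$. Let $T$ be the total number of points $\tau>0$ at which these functions change their slope. Let $\beta_e$ be the largest slope of $l_e$, and $\beta:=\sum_e\beta_e$. Costs are \emph{affine} if $l_e(x)=a_ex$ for all $e$. In one variant, commodity $j$ pays $c_e+\eta_{e,j}$ with \emph{private offsets} $\eta_{e,j}\ge0$. Unless stated otherwise, $\vec\eta=\vec0$.

\paragraph{Wardrop equilibria.}
A flow is an equilibrium if every commodity uses only its shortest paths. Equivalently, for every flow $(\tilde{\vec x}_j)$ with the same demands,
\begin{equation}\label{eq:vi}
\sum_j(\vec c+\vec\eta_j)^\top(\tilde{\vec x}_j-\vec x_j)\ge0 .
\end{equation}
By \cite{beckmann}, the equilibria are the minimizers of the convex potential
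\[
\sum_e\int_0^{x_e}l_e(\xi)\,d\xi+\vec b^\top\vec x+\sum_j\vec\eta_j^\top\vec x_j .
\]
The total flow $\vec x(\lambda)$ and the costs $\vec c(\lambda)$ at equilibrium are thus unique, and they are continuous in $\lambda$. The \emph{pattern} $\A(\lambda)$ lists the set of shortest paths of every commodity.

\begin{lemma}\label{lem:affine}
Let $0<\lambda<\lambda'$ and $\A(\lambda)=\A(\lambda')$. If $x_e(\lambda)$ and $x_e(\lambda')$ lie in a common linear segment of $l_e$ for every $e$, then $\vec x$ and $\vec c$ are affine on $[\lambda,\lambda']$.
\end{lemma}
\begin{proof}
A convex combination of the two equilibria induces the same convex combination of the two cost vectors. Paths that are shortest for both vectors are shortest for their combination, so the combined flow is an equilibrium.
\end{proof}

A \emph{breakpoint} is a value $\lambda>0$ such that $(\vec x,\vec c)$ is affine on no neighborhood of $\lambda$. We denote by $N(\Lambda)$ the number of breakpoints in $(0,\Lambda)$. There are finitely many patterns and segments, so $N(\infty)$ is finite by Lemma~\ref{lem:affine}.

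\paragraph{Problem Statement and Variants.}
A family of non-negative random variables is \emph{$\phi$-smooth} if they are independent and have densities bounded by $\phi$. It is \emph{unimodal} if all superlevel sets of these densities are intervals. Uniform distributions on intervals and truncated Gaussians are examples.
\begin{framed}
\noindent\textsc{Smoothed Parametrized Wardrop Equilibria}\\
\begin{tabular}{ll}
\textsc{Given:}& a graph, commodities, functions $l_e$, a bound $\Lambda$, and $\phi$-smooth offsets $\vec b$;\\
\textsc{Find:}& the equilibrium flow $\vec x(\lambda)$ for all $\lambda\in(0,\Lambda)$.
\end{tabular}
\end{framed}
\noindent For finite $\Lambda$ we put $S:=\beta Q\Lambda$. The product $\phi S$ does not depend on the units of cost and flow. We work with real numbers throughout.

The effort needed to solve the problem is governed by $N(\Lambda)$. The following form of the output-sensitive results of \cite{kw22,griesbach} is convenient.

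\begin{lemma}\label{lem:compute}
The function $\vec x$ on $(0,\Lambda)$ can be computed with $\bigO(N(\Lambda)+1)$ linear and convex quadratic programs of polynomial size.
\end{lemma}
\begin{proof}
Let $J$ be an open interval without breakpoints. Interpolating equilibria for two points of $J$ gives flows with total flow $\vec x(\lambda)$, hence equilibria. Between the two points, each commodity therefore has a path that is shortest throughout. The excess length of any other path is then affine and non-negative. So the pattern is constant on $J$. Also, no $x_e$ passes a breakpoint of $l_e$ on $J$.

Given $\lambda$, compute an equilibrium by a convex quadratic program. Fix a segment containing $x_e(\lambda)$ for every $e$, and let $E_j$ be the set of edges on shortest paths of commodity $j$. Consider the following linear constraints on $\lambda'$, a flow for $\lambda'$, and potentials $\vec\pi_j$: each $x_e$ lies in its segment, commodity $j$ uses only $E_j$, and $\vec\gamma_e^\top\vec\pi_j\le c_e$ with equality on $E_j$. Every solution is an equilibrium. The feasible $\lambda'$ form a closed interval, found by two linear programs, on which $\vec x$ is affine. It contains $J$ if $\lambda\in J$. Repeating this from a value not yet covered ends after at most $2N(\Lambda)+1$ rounds.
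\end{proof}

We also use the area formula \cite[3.2.3]{federer} in the following form. If $g$ is Lipschitz on $\R$, the set $D$ is measurable, and $\xi$ has density at most $\phi$, then
\begin{equation}\label{eq:area}
\E\,\big|\{\lambda\in D:g(\lambda)=\xi\}\big|\le\phi\int_D|g'(\lambda)|\,d\lambda .
\end{equation}

\section{A Single Origin}\label{sec:one}

Both results of this section come from one kind of electrical network. Each edge has two conductivities $\kappa_e^+,\kappa_e^->0$ and a shift $\theta_e\in[0,1]$. Let $f_e(\xi)=\kappa_e^+\xi$ for $\xi\ge0$ and $f_e(\xi)=\kappa_e^-\xi$ for $\xi\le0$. Given $\vec y\in\R^V$ with zero sum, consider the system
\begin{equation}\label{eq:twopiece}
\vec\Gamma\vec f\big(\vec\Gamma^\top\vec\pi-\vec\theta\big)=\lambda\vec y,\qquad\lambda\ge0 .
\end{equation}
Fix one potential to zero. Then \eqref{eq:twopiece} is the optimality condition of a strictly convex and coercive function, so it has a unique solution $\vec\pi(\lambda)$.

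A \emph{region} prescribes a weak sign for every $\vec\gamma_e^\top\vec\pi-\theta_e$. It determines a diagonal matrix $\vec K$ of conductivities and the Laplacian $\vec L=\vec\Gamma\vec K\vec\Gamma^\top$. Within the region,
\[
\vec\pi(\lambda)=\lambda\vec p+\vec o,\qquad\text{where }\vec L\vec p=\vec y\text{ and }\vec L\vec o=\vec\Gamma\vec K\vec\theta .
\]
This expression has the prescribed signs for a closed interval of values $\lambda$. Hence $\vec\pi$ is continuous and has finitely many affine pieces. Let $\vec p^*$ and $\vec K^*$ belong to the last, unbounded piece. We write $\osc(\vec\pi):=\max_v\pi_v-\min_v\pi_v$.

\paragraph{The Length of the Solution Curve.}
We show that the curve differs from the ray $\lambda\vec p^*$ by a curve of polynomial length, for all conductivities. We need a lemma of Goemans (see \cite{radzik}), whose short proof we include. A \emph{scale} is an interval $[2^i,2^{i+1})$ with $i\in\mathbb Z$.

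\begin{lemma}\label{lem:goemans}
For $\vec w\in\R^m$, the numbers $|\vec\chi^\top\vec w|$ with $\vec\chi\in\{0,\pm1\}^m$ meet $\bigO(m\log m)$ scales.
\end{lemma}
\begin{proof}
If they meet $2r$ scales, we can choose $r$ of them, each more than twice the previous one. Their $2^r$ subset sums are distinct and of the form $\vec z^\top\vec w$ with $\vec z\in\{-r,\dots,r\}^m$. Thus $2^r\le(2r+1)^m$, which gives $r=\bigO(m\log m)$.
\end{proof}

\begin{lemma}\label{lem:length}
We have $\osc(\vec\pi(\lambda)-\lambda\vec p^*)\le n$ for all $\lambda>0$, and
\[
\int_0^\infty\osc\big(\vec\pi'(\lambda)-\vec p^*\big)\,d\lambda=\bigO(nm^2\log^2m).
\]
\end{lemma}
\begin{proof}
Fix a region and vertices $v\ne w$. Let $\vec L\vec\psi=\vec1_w-\vec1_v$, and let $\vec\iota=\vec K\vec\Gamma^\top\vec\psi$ be the unit electrical flow from $v$ to $w$. Then $o_w-o_v=\vec\psi^\top\vec L\vec o=\vec\iota^\top\vec\theta$. An electrical flow is acyclic, so it decomposes into paths and $\|\vec\iota\|_1\le n$. Hence $\osc(\vec o)\le n$ in every region.

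The function $\vec\pi(\lambda)/\lambda$ has derivative $-\vec o/\lambda^2$ and tends to $\vec p^*$. Integration gives $\osc(\vec\pi(\lambda)/\lambda-\vec p^*)\le n/\lambda$, which is the first claim. As $\vec p=\vec\pi(\lambda)/\lambda-\vec o/\lambda$, we also obtain
\begin{equation}\label{eq:decay}
\osc(\vec p-\vec p^*)\le2n/\lambda
\end{equation}
for the region visited at $\lambda$.

Next we show that $\osc(\vec p-\vec p^*)$ meets few scales as the region varies. Let $\vec d=\vec p-\vec p^*\ne\vec0$. Then
\[
\vec\Gamma\vec K\vec\Gamma^\top\vec d=\vec\Gamma(\vec K^*-\vec K)\vec\Gamma^\top\vec p^* .
\]
The entry of $(\vec K^*-\vec K)\vec\Gamma^\top\vec p^*$ at $e$ is $0$ or $\pm w_e$, where $w_e:=(\kappa_e^+-\kappa_e^-)\vec\gamma_e^\top\vec p^*$ does not depend on the region. So the net value of the flow $\vec K\vec\Gamma^\top\vec d$ across any cut is $\vec\chi^\top\vec w$ for some $\vec\chi\in\{0,\pm1\}^m$.

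Sort the vertices by $\vec d$ and cut at the largest difference between consecutive values. All edges of this cut carry flow in the same direction, and their potential differences lie between $\osc(\vec d)/n$ and $\osc(\vec d)$. If $\kappa$ is the largest conductivity in the cut, then
\[
\osc(\vec d)/n\le|\vec\chi^\top\vec w|/\kappa\le m\osc(\vec d).
\]
There are at most $2m$ choices for $\kappa$. By Lemma~\ref{lem:goemans}, $\osc(\vec d)$ therefore meets $\bigO(m^2\log^2m)$ scales. By \eqref{eq:decay}, the scale $[2^i,2^{i+1})$ occurs only for $\lambda\le2n2^{-i}$, so it contributes at most $4n$ to the integral.
\end{proof}

\paragraph{Boundary Crossings.}
We now let one shift be random.

\begin{lemma}\label{lem:cross}
Let $e$ be an edge that is not a bridge. Fix all other shifts, and let $\theta_e\in[0,1]$ have density at most $\phi$. Then $\vec\gamma_e^\top\vec\pi(\lambda)-\theta_e$ has $\bigO(\phi nm^2\log^2m)$ zeros $\lambda\ge0$ in expectation. Almost surely, every zero is positive and is a sign change.
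\end{lemma}
\begin{proof}
Let $\tilde{\vec\pi}(\lambda)$ solve \eqref{eq:twopiece} in $G-e$, and put $g(\lambda):=\vec\gamma_e^\top\tilde{\vec\pi}(\lambda)$. This function does not depend on $\theta_e$. We claim that $g(\lambda)-\theta_e$ has the sign of $\vec\gamma_e^\top\vec\pi(\lambda)-\theta_e$. If either is zero, then the two systems have a common solution, so both are zero. Otherwise, let $\vec x$ and $\tilde{\vec x}$ be the two flows, with $\tilde x_e=0$. Their difference is a circulation, so $(\vec x-\tilde{\vec x})^\top\vec\Gamma^\top(\vec\pi-\tilde{\vec\pi})=0$. The terms of all edges other than $e$ are non-negative by monotonicity. Thus $x_e(\vec\gamma_e^\top\vec\pi-g)\le0$. Since $x_e$ has the sign of $\vec\gamma_e^\top\vec\pi-\theta_e$, the claim follows.

Apply Lemma~\ref{lem:length} to $G-e$, with final direction $\tilde{\vec p}^*$, and put $g^*:=\vec\gamma_e^\top\tilde{\vec p}^*$. On $D:=\{\lambda:g(\lambda)\in[0,1]\}$ we have $\lambda|g^*|\le n+1$. Therefore
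\[
\int_D|g'|\le\int_D|g^*|+\int_0^\infty\osc(\tilde{\vec\pi}'-\tilde{\vec p}^*)=\bigO(nm^2\log^2m),
\]
and \eqref{eq:area} bounds the number of zeros. Almost surely, $\theta_e$ differs from the finitely many values of $g$ at $0$ and at the ends of its pieces. This gives the last statement.
\end{proof}

\begin{theorem}\label{thm:one}
Let all commodities have the same origin, or all the same destination. Let the costs be affine with arbitrary positive slopes, and let the offsets be $\phi$-smooth with values in $[0,1]$. Then $\E\,N(\infty)=\bigO(\phi nm^3\log^2m)$.
\end{theorem}
\begin{proof}
Put $\vec y:=\sum_jq_j(\vec1_{t_j}-\vec1_{s_j})$. Because of the common terminal, $\vec x(\lambda)$ minimizes $\sum_e(a_ex_e^2/2+b_ex_e)$ subject to $\vec\Gamma\vec x=\lambda\vec y$ and $\vec x\ge\vec0$. Let $\vec x^\epsilon(\lambda)$ be the flow of \eqref{eq:twopiece} for $\kappa_e^+=1/a_e$, $\kappa_e^-=\epsilon$ and $\vec\theta=\vec b$. It solves the same problem with the constraint $x_e\ge0$ replaced by using the term $x_e^2/(2\epsilon)+b_ex_e$ for negative $x_e$. By the convergence of quadratic penalties, $\vec x^\epsilon(\lambda)\to\vec x(\lambda)$ as $\epsilon\to0$.

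The flow on a bridge is a fixed multiple of $\lambda$. So at each breakpoint of $\vec x^\epsilon$, some other edge has zero flow. By Lemma~\ref{lem:cross}, the expected number $\E N^\epsilon$ of breakpoints of $\vec x^\epsilon$ is $\bigO(\phi nm^3\log^2m)$, uniformly in $\epsilon$.

Choose disjoint intervals around the breakpoints of $\vec x$, and in each of them three points showing that $\vec x$ is not affine there. For small $\epsilon$, the same points show this for $\vec x^\epsilon$. Thus $N(\infty)\le\liminf_{i}N^{1/i}$, and Fatou's lemma completes the proof.
\end{proof}

\paragraph{Degenerate Points.}
The basic algorithm of \cite{kw19} works with one commodity in an undirected network whose cost functions $l_e:\R\to\R$ are continuous, strictly increasing and piecewise linear. It follows the vertex potentials as the demand grows. Consider a point of this curve. Let $E^*$ be the set of edges whose potential difference is a breakpoint of $l_e^{-1}$, and let $\kappa_e^\pm$ be the right and left slopes of $l_e^{-1}$ at the current potential difference. They agree for $e\notin E^*$. The curve continues in the direction $\vec p^*$ with
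\begin{equation}\label{eq:direction}
\vec\Gamma\vec f(\vec\Gamma^\top\vec p^*)=\vec y:=\vec1_t-\vec1_s .
\end{equation}
The task is to find the region containing $\vec p^*$. A \emph{pivot} switches the conductivity of one edge and updates the inverse of the reduced Laplacian, which takes $\bigO(n^2)$ operations. We use the following rule.
\begin{enumerate}
\item The flow on a bridge in \eqref{eq:direction} is determined by $\vec y$. Give every bridge in $E^*$ the corresponding conductivity on both sides, and remove it from $E^*$.
\item Draw $\theta_e$ uniformly and independently from $[0,1]$ for $e\in E^*$, and put $\theta_e=0$ otherwise. Take a vector $\vec p^0$ with distinct entries, let $\vec y^0:=\vec\Gamma\vec f(\vec\Gamma^\top\vec p^0)$, and pivot to the region given by the signs of $\vec\Gamma^\top\vec p^0$.
\item Follow the solution of \eqref{eq:twopiece} with right-hand side $\lambda\vec y^0$ from $\lambda=\infty$ down to $0$, and then with right-hand side $\lambda\vec y$ from $0$ up to $\infty$. In each region, find by a ratio test the next value at which edges of $E^*$ reach their boundary, and pivot on all these edges. Return the last region.
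\end{enumerate}

\begin{theorem}\label{thm:pivot}
With probability one, this rule returns a region whose direction solves \eqref{eq:direction}. The expected number of pivots is $\bigO(nm^3\log^2m)$.
\end{theorem}
\begin{proof}
For large $\lambda$, the vector $\lambda\vec p^0+\vec o$ has the signs of the initial region, so step~3 starts on the solution curve. By Lemma~\ref{lem:cross}, almost surely every edge of $E^*$ that reaches its boundary crosses it, and none does so at $\lambda=0$. Hence the rule follows the curve. The last region contains $\lambda\vec p+\vec o$ for all large $\lambda$. So $\vec\Gamma^\top\vec p$ has its weak signs on $E^*$, and $\vec p$ solves \eqref{eq:direction}. Steps 1 and 2 take $\bigO(m)$ pivots. For step~3, apply Lemma~\ref{lem:cross} to both phases and every edge of $E^*$.
\end{proof}

\section{Two Origins}\label{sec:two}

We return to piecewise linear costs and several commodities. By Lemma~\ref{lem:affine}, a breakpoint requires a change of the pattern or a flow that meets a breakpoint of its cost function. We bound these two kinds of events separately. Both bounds use the following inequality.

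\begin{lemma}\label{lem:sens}
Consider equilibria for $(\lambda,\vec b)$ and $(\tilde\lambda,\tilde{\vec b})$ with $\lambda,\tilde\lambda>0$ and the same private offsets. Let $\Delta$ denote differences, with $\Delta l_e=l_e(\tilde x_e)-l_e(x_e)$. Then
\[
\|\Delta\vec l\|_1^2/\beta+\Delta\vec b^\top\Delta\vec x\le Q\,|\Delta\lambda|\,\big(\|\Delta\vec l\|_1+\|\Delta\vec b\|_1\big).
\]
In particular, $\|\Delta\vec l\|_1\le\beta Q|\Delta\lambda|$ if $\Delta\vec b=\vec0$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:vi} to each equilibrium, comparing it with the other one rescaled to its demand. Divide by $\lambda$ and $\tilde\lambda$, respectively, and add. The private offsets cancel, and we get $(\Delta\vec l+\Delta\vec b)^\top(\tilde{\vec x}/\tilde\lambda-\vec x/\lambda)\le0$. Multiplication by $\tilde\lambda$ gives
\[
(\Delta\vec l+\Delta\vec b)^\top\Delta\vec x\le\Delta\lambda\,(\Delta\vec l+\Delta\vec b)^\top\vec x/\lambda .
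\]
On the right, use $0\le x_e/\lambda\le Q$. On the left, use $\Delta\vec l^\top\Delta\vec x\ge\sum_e\Delta l_e^2/\beta_e\ge\|\Delta\vec l\|_1^2/\beta$.
\end{proof}

\paragraph{Near Ties.}
The next lemma is the only place where the origin-destination pairs matter.

\begin{lemma}\label{lem:weights}
Suppose there are no three disjoint commodities. For every $\vec c\ge\vec0$, there is $\vec\omega\in\{0,\dots,n\}^E$ such that every commodity has the same set of shortest paths for $\vec\omega$ as for $\vec c$.
\end{lemma}
\begin{proof}
The commodities are the edges of a bipartite graph between origins and destinations that has no matching of size three. By K\H{o}nig's theorem, they split into two classes, each with a common origin or a common destination. For class $i$, let $\vec\pi^i$ be the distances from the common origin, or the negated distances to the common destination. Infinite distances are replaced by a large constant. Then $\vec r^i:=\vec c-\vec\Gamma^\top\vec\pi^i\ge\vec0$, and a path of a commodity in class $i$ is shortest if and only if $\vec r^i$ vanishes on it.

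Let $\rho_v\in\{0,\dots,n-1\}$ be the rank of $\pi^1_v-\pi^2_v$ among the distinct values of $\vec\pi^1-\vec\pi^2$. Then $\vec\gamma_e^\top\vec\rho$ has the sign of $r_e^2-r_e^1$. Define
\[
\omega_e:=\max\{0,\vec\gamma_e^\top\vec\rho\}+\begin{cases}1&\text{if }\min\{r_e^1,r_e^2\}>0,\\0&\text{otherwise.}\end{cases}
\]
We have $\omega_e=0$ if and only if $r_e^2\le r_e^1$ and $\min\{r_e^1,r_e^2\}=0$, that is, if and only if $r_e^2=0$. In the same way, $\omega_e-\vec\gamma_e^\top\vec\rho$ is non-negative and vanishes if and only if $r_e^1=0$. So the potentials $\vec0$ and $\vec\rho$ certify the same shortest paths for $\vec\omega$ as $\vec\pi^2$ and $\vec\pi^1$ do for $\vec c$.
\end{proof}

We consider two settings. In both, $\vec b$ is $\phi$-smooth.
\begin{enumerate}
\item[(i)] There are no three disjoint commodities, $\vec b$ is unimodal, and $\vec\eta=\vec0$. We put $W:=mn$.
\item[(ii)] The commodities are arbitrary, and $\vec\eta$ is $\phi$-smooth, unimodal and independent of $\vec b$. We put $W:=mk$.
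\end{enumerate}
Let $\gap(\lambda)$ be the smallest positive amount by which a path is longer than a shortest path of its commodity at equilibrium, or $\infty$ if there is no such path.

\begin{lemma}\label{lem:gap}
In both settings, $\Pr[\gap(\lambda)\le\epsilon]\le W\phi\epsilon$ for all fixed $\lambda,\epsilon>0$.
\end{lemma}
\begin{proof}
Consider setting (i). For each pattern $\A$ that occurs, fix a vector $\vec\omega_\A$ as in Lemma~\ref{lem:weights}. Let $B_\A$ be the set of offset vectors that lead to the pattern $\A$ at $\lambda$. Replace $\vec b\in B_\A$ by $\vec b+\epsilon\vec\omega_\A$ and keep the flow. The shortest paths of a commodity all grow by the same amount. As $\vec\omega_\A$ is integral, its other paths grow by at least $\epsilon$ more. So the flow is still an equilibrium, the pattern is still $\A$, and the gap exceeds $\epsilon$. In particular, the translates $B_\A+\epsilon\vec\omega_\A\subseteq B_\A$ are disjoint. If $g_e$ is the density of $b_e$, then
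\[
\Pr[\gap(\lambda)>\epsilon]\ge\sum_\A\int_{B_\A}\prod_eg_e(b_e+\epsilon\omega_{\A,e})\,d\vec b\ge\prod_e\int_0^\infty\inf_{0\le\xi\le n\epsilon}g_e(b+\xi)\,db .
\]
Taking the infimum shortens each superlevel interval of $g_e$ by at most $n\epsilon$. Integrating over the levels in $(0,\phi]$ shows that each factor is at least $1-n\phi\epsilon$. The product is thus at least $1-mn\phi\epsilon$.

In setting (ii), fix $\vec b$ and shift the $mk$ private offsets instead. Let $\omega_{e,j}=0$ if $e$ lies on a shortest path of commodity $j$, and $\omega_{e,j}=1$ otherwise. A path of commodity $j$ is shortest if and only if $\vec\omega_j$ vanishes on it. The same argument applies, with factors at least $1-\phi\epsilon$.
\end{proof}

\paragraph{Breakpoints of the Cost Functions.}
The second kind of event is rare for any set of commodities.

\begin{lemma}\label{lem:hits}
Fix an edge $e$, a value $\tau>0$, and all data except $b_e$. If $b_e$ has density at most $\phi$, the expected number of $\lambda\in(0,\Lambda)$ with $x_e(\lambda)=\tau$ is at most $8\phi S+1$.
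\end{lemma}
\begin{proof}
Call such a value $\lambda$ a \emph{hit}. Call a pattern \emph{split} if some commodity has one shortest path containing $e$ and one avoiding $e$, and call a hit split if its pattern is.

Let $\lambda^*$ be a hit that is not split. Paths that are shortest near $\lambda^*$ are shortest at $\lambda^*$. So near $\lambda^*$, a fixed set of commodities sends all its flow over $e$ and the others send none. Hence $x_e(\lambda)=\tau\lambda/\lambda^*$ there, and $x_e$ passes $\tau$ strictly upwards. The next hit cannot be of this kind. It is therefore enough to show that there are at most $4\phi S$ split hits in expectation.

For a split pattern $\A$, let $Z_\A$ be the set of pairs $(\lambda,b_e)$ with $0<\lambda<\Lambda$, pattern $\A$, and $x_e=\tau$. Compare two points of $Z_\A$. The two paths that make $\A$ split have equal length at both points, so $|\Delta b_e|\le\|\Delta\vec l\|_1$. Moreover $\Delta\vec b^\top\Delta\vec x=0$. Lemma~\ref{lem:sens} now gives
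\[
|\Delta b_e|\le\|\Delta\vec l\|_1\le2\beta Q|\Delta\lambda| .
\]
Thus $Z_\A$ is the graph of a $2\beta Q$-Lipschitz function on a set $D_\A\subseteq(0,\Lambda)$. Such a function extends to $\R$ with the same constant.

Each $\lambda$ lies in at most two sets $D_\A$. Otherwise, there are offsets $b'<b<b''$ of $e$ for which $x_e(\lambda)=\tau$, and the pattern for $b$ is split by some commodity $j$. Changing the offset adds the same constant to the potential of all flows with $x_e=\tau$. So an equilibrium for $b$ is also one for $b'$ and $b''$. Take a path that commodity $j$ uses in it. If the path contains $e$, it is not shortest for $b''$. If it avoids $e$, it is not shortest for $b'$. This is a contradiction.

By \eqref{eq:area}, the expected number of split hits is at most $2\phi\beta Q\sum_\A|D_\A|\le4\phi S$.
\end{proof}

\begin{theorem}\label{thm:two}
In each of the settings (i) and (ii),
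\[
\E\,N(\Lambda)\le2W\phi S+T(8\phi S+1).
\]
\end{theorem}
\begin{proof}
Suppose that $\A(\lambda)\ne\A(\lambda')$. Then some path is shortest at one of the two values and not at the other. At the latter value, its excess length is at most $\|\Delta\vec l\|_1\le\beta Q|\lambda-\lambda'|$. By Lemma~\ref{lem:gap},
\begin{equation}\label{eq:change}
\Pr[\A(\lambda)\ne\A(\lambda')]\le2W\phi\beta Q\,|\lambda-\lambda'| .
\end{equation}
Let $D_r$ count the changes of the pattern between consecutive points of the grid $\Lambda/r,2\Lambda/r,\dots,\Lambda$. Then $\E D_r\le2W\phi S$.

Let $H$ be the number of $\lambda\in(0,\Lambda)$ at which some $x_e$ equals a breakpoint of $l_e$. Lemma~\ref{lem:hits} gives $\E H\le T(8\phi S+1)$. The remaining breakpoints of the curve have disjoint neighborhoods in which every $x_e$ stays in one segment. Once the grid has points on both sides of the breakpoint in such a neighborhood, their patterns differ by Lemma~\ref{lem:affine}. Hence $N(\Lambda)\le H+\liminf_rD_r$, and the theorem follows from Fatou's lemma.
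\end{proof}

By Lemma~\ref{lem:compute}, the curve in setting (i) can be computed with an expected polynomial number of convex programs.

\begin{remark}
The proof of \eqref{eq:change} uses only that $l_e$ is strictly increasing and $\beta_e$-Lipschitz on $[0,Q\Lambda]$. So also for polynomial costs, the expected number of changes of the pattern along any fixed increasing sequence of demands in $(0,\Lambda]$ is at most $2W\phi S$.
\end{remark}

\section{Three Commodities}\label{sec:three}

We now show that the restriction on the commodities in setting (i) cannot be relaxed.

\begin{theorem}\label{thm:three}
There are constants $C'>C>0$ and, for infinitely many $m$, an acyclic network with $m$ edges, three commodities and affine costs with the following properties. All slopes, offsets and weights lie in $[m^{-C},m^C]$. If each of them is changed arbitrarily by at most $m^{-C'}$, the resulting instance satisfies $N(9)=2^{\Omega(m)}$.
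\end{theorem}

With three commodities, a pattern is determined by three sets of edges. So Lemma~\ref{lem:affine} gives $N(\infty)=\bigO(8^m)$ for affine costs, and the theorem is optimal up to the constant in the exponent.

We first describe a linear system that iterates a tent map even when its right-hand side is noisy. We then build a network in which all perturbations act on this system only through its right-hand side and through prices for its rows.

\paragraph{A Folding System.}
Let $d$ be a large odd integer. We use variables $z_i^+,z_i^-$ for $1\le i\le d$ and $h_0,\dots,h_{2d-1}$, collected in a vector $\vec z$ in the cube $[0,1]^I$. Put $u_i:=z_i^+-z_i^-$ and $p_i:=z_i^++z_i^-$. We also put $p_i:=0$ for $i\le0$ and $h_{2d}:=0$. Define the linear forms
\begin{align*}
U_1&:=u_1,&U_i&:=3u_i-5p_{i-1}&&(2\le i\le d),\\
H_0&:=h_0,&H_i&:=4h_{i-1}-h_i-p_{i-d}&&(1\le i\le2d),
\end{align*}
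and let $O$ be minus the sum of all these forms. Let $\vec B$ be the integer matrix with rows $U_i$, $H_i$ and $O$. Its columns sum to zero, it has no zero row or column, and $M:=\sum_{r,i}|B_{ri}|=\Theta(d)$. Telescoping gives
\begin{equation}\label{eq:telescope}
H_0-\sum_{i=1}^{2d}4^{-i}H_i=4^{-d}\sum_{i=1}^d4^{-i}p_i .
\end{equation}
We call $\vec z$ \emph{folded} if $p_i=|u_i|$ for all $i$. We call it \emph{admissible} if
\begin{equation}\label{eq:admissible}
|U_1|\le\tfrac35,\qquad|U_i+\tfrac32|\le\tfrac1{100}\quad(i\ge2),\qquad|H_i-1|\le\tfrac1{100}\quad(i\ge1).
\end{equation}

\begin{lemma}\label{lem:fold}
Any values of $U_1,\dots,U_d,H_1,\dots,H_{2d}$ satisfying \eqref{eq:admissible} are attained by a folded point of the cube. If $\vec y$ satisfies $y_{H_0}>y_O$, then every admissible minimizer of $\vec y^\top\vec B\vec z$ over the cube is folded.
\end{lemma}
\begin{proof}
Put $\tilde u_1:=U_1$ and $\tilde u_i:=(U_i+5|\tilde u_{i-1}|)/3$. By induction, $|\tilde u_i|\le3/5$. Let $\tilde z_i^\pm$ be the positive and negative parts of $\tilde u_i$. Going backwards, put $\tilde h_{i-1}:=(H_i+\tilde h_i+\tilde p_{i-d})/4$, which lies in $[0,1]$. This defines the folded point $\tilde{\vec z}$.

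Now let $\vec z$ be admissible, and construct $\tilde{\vec z}$ from its values. The vectors $\vec B\vec z$ and $\vec B\tilde{\vec z}$ differ only in the rows $H_0$ and $O$, by opposite amounts. With $\Delta_i:=p_i-\tilde p_i$, equation \eqref{eq:telescope} gives
\[
\vec y^\top\vec B(\vec z-\tilde{\vec z})=(y_{H_0}-y_O)\,4^{-d}\sum_i4^{-i}\Delta_i .
\]
Let $\delta_i:=p_i-|u_i|\ge0$. Then $|\Delta_i-\delta_i|\le|u_i-\tilde u_i|=\frac53|\Delta_{i-1}|$, where $\Delta_0=0$. Put $X:=\sum_i4^{-i}|\Delta_i|$ and $Y:=\sum_i4^{-i}\delta_i$. We get $\sum_i4^{-i}|\Delta_i-\delta_i|\le\frac5{12}X$. Hence $X\le\frac{12}7Y$ and $\sum_i4^{-i}\Delta_i\ge Y-\frac5{12}X\ge\frac27Y$. A minimizer must therefore have $Y=0$.
\end{proof}

Let $\vec z^0$ and $\vec z^1$ be the folded points with $U_1=-1/2$ and $U_1=1/2$, respectively, and with $U_i=-3/2$ for $i\ge2$ and $H_i=1$ for $i\ge1$. Put $\vec z^\circ(\mu):=(1-\mu)\vec z^0+\mu\vec z^1$. Define reference prices by $y^*_{H_0}:=3/2$, by $y^*_{H_i}:=1-4^{-i}/2$ for $i\ge1$, and by $y^*_r:=1$ for all other rows. Since the columns of $\vec B$ sum to zero, \eqref{eq:telescope} implies
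\begin{equation}\label{eq:flat}
0\le(\vec y^*)^\top\vec B\vec z\le4^{-d}\qquad\text{for all }\vec z\in[0,1]^I .
\end{equation}

\paragraph{The Network.}
There are four kinds of edges: \emph{resource edges}, each of which has a row of $\vec B$ as its type, \emph{wires}, \emph{gates} and \emph{taps}.
\begin{enumerate}
\item From $s_1$ to $t_1$ runs a series of stages, one for each column $i\in I$. A stage consists of two internally disjoint directed chains between its ends. For each row $r$, the upper chain has $\max\{B_{ri},0\}$ and the lower chain has $\max\{-B_{ri},0\}$ resource edges of type $r$. Each chain alternates between wires and resource edges, and begins and ends with a wire.
\item For each row $r$, there are a vertex $g_r$ and a gate $(s_2,g_r)$. For each resource edge $(v,w)$ of type $r$, there are wires $(g_r,v)$ and $(w,t_2)$.
\item For each vertex $v\notin\{s_2,s_3,t_3\}$, there are taps $(s_3,v)$ and $(v,t_3)$.
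\end{enumerate}
The graph is acyclic and has $M$ resource edges and $m=\Theta(d)$ edges in total. Let $\vec\rho$ number its vertices in topological order.

A path of commodity 1 chooses one chain in every stage. A unit flow of this commodity thus determines the vector $\vec z\in[0,1]^I$ of flows on the upper chains. Its total load on the resource edges of type $r$ is $(\vec B\vec z)_r$ plus a constant. A path of commodity 2 starts with the gate of some row $r$, a wire, and a resource edge of type $r$. No other commodity can use a gate.

For $\mu\in[0,1]$ we define a reference flow with total flow $\vec x^\circ(\mu)$.
\begin{itemize}
\item Commodity 1 sends one unit according to $\vec z^\circ(\mu)$.
\item Commodity 2 sends two units along $s_2,g_r,v,w,t_2$ for each resource edge $(v,w)$, where $r$ is its type.
\item Commodity 3 sends $2M+2$ units along $s_3,v,w,t_3$ for each wire $(v,w)$, and one unit along each path $s_3,v,t_3$.
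\end{itemize}
The weights are the values of these flows, so $q_1=1$ and $q_2=2M$. The vector $\vec x^\circ(\mu)$ is affine in $\mu$, and all its entries are at least one. Define reference costs
\[
c_e^*:=\vec\gamma_e^\top\vec\rho+\begin{cases}y_r^*&\text{if $e$ is a resource edge of type $r$,}\\2-y_r^*&\text{if $e$ is the gate of row $r$,}\\0&\text{otherwise.}\end{cases}
\]
They are at least one. The paths that commodities 2 and 3 use in the reference flow are shortest for $\vec c^*$. By \eqref{eq:flat}, the flow of commodity 1 is within $4^{-d}$ of the minimum cost.

Finally, the slopes and offsets are
\[
a_e:=c_e^*/x_e^\circ(0),\qquad b_e:=a_e\big(x_e^\circ(0)-x_e^\circ(1)\big)+A\,\vec\gamma_e^\top\vec\rho ,
\]
where $A$ is the least positive integer for which all $b_e\ge1$. All slopes, offsets and weights, and their reciprocals, are bounded by a fixed power of $d$. By construction,
\begin{equation}\label{eq:design}
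a_ex_e^\circ(\mu)+\mu b_e=c_e^*+\mu A\,\vec\gamma_e^\top\vec\rho .
\end{equation}

\paragraph{Equilibria of the Perturbed Network.}
Let $\tilde a_e$, $\tilde b_e$, $\tilde q_j$ differ from $a_e$, $b_e$, $q_j$ by at most $\sigma$. For $\mu\in[1/8,1]$, consider the equilibrium of the perturbed instance at $\lambda=1/(\mu\tilde q_1)$ and normalize it by
\[
\bar{\vec x}:=\mu\,\vec x(\lambda),\qquad\bar c_e:=\tilde a_e\bar x_e+\mu\tilde b_e-\mu A\,\vec\gamma_e^\top\vec\rho .
\]
The normalized demands are $\tilde q_j/\tilde q_1$. The costs $\bar{\vec c}$ differ from $\mu\vec c(\lambda)$ by potential differences, so they have the same shortest paths.

\begin{lemma}\label{lem:close}
There is a constant $C_0$ such that for large $d$ and $\sigma\le d^{-C_0}$,
\[
\|\bar{\vec x}-\vec x^\circ(\mu)\|_1\le\tfrac1{100},\qquad\|\bar{\vec c}-\vec c^*\|_1\le\tfrac1{100},\qquad|\tilde q_2/\tilde q_1-2M|\le\tfrac1{100}.
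\]
\end{lemma}
\begin{proof}
Rescale commodities 2 and 3 in the reference flow to the normalized demands, and call the total flow $\hat{\vec x}$. Then $\|\hat{\vec x}-\vec x^\circ(\mu)\|_1\le\sigma d^{\bigO(1)}$. We have $\bar{\vec c}^\top(\bar{\vec x}-\hat{\vec x})\le0$ by \eqref{eq:vi}, and $(\vec c^*)^\top(\hat{\vec x}-\bar{\vec x})\le4^{-d}$ since the reference flow is nearly optimal for $\vec c^*$. Thus $(\bar{\vec c}-\vec c^*)^\top(\bar{\vec x}-\hat{\vec x})\le4^{-d}$. By \eqref{eq:design},
\[
\bar c_e-c_e^*=a_e\big(\bar x_e-x_e^\circ(\mu)\big)+(\tilde a_e-a_e)\bar x_e+\mu(\tilde b_e-b_e).
\]
All flows are at most $d^{\bigO(1)}$, so
\[
\sum_ea_e\big(\bar x_e-x_e^\circ(\mu)\big)^2\le4^{-d}+\sigma d^{\bigO(1)} .
\]
The exponents here do not depend on $C_0$, and $a_e$ and $1/a_e$ are at most $d^{\bigO(1)}$. The first two claims follow for large $C_0$ and $d$, and the third is immediate.
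\end{proof}

The estimates so far are approximate. The next lemma turns them into an exact statement.

\begin{lemma}\label{lem:exact}
Under the assumptions of Lemma~\ref{lem:close}, let $\vec z$ describe commodity 1 in any normalized equilibrium. Then $\vec B\vec z$ is a fixed affine function of $\bar{\vec x}$, we have $\|\vec B\vec z-\vec B\vec z^\circ(\mu)\|_\infty\le1/100$, and $\vec z$ is folded.
\end{lemma}
\begin{proof}
The costs $\bar{\vec c}$ are positive. For $v\ne s_2$, let $\pi_v$ be the $\bar{\vec c}$-distance from $s_3$ to $v$. The $\vec c^*$-distance is $\rho_v-\rho_{s_3}$, so $\pi_v$ is within $1/100$ of this value. For every edge other than a gate, consider the reduced cost $\bar c_e-\vec\gamma_e^\top\vec\pi$. It vanishes on edges used by commodity 3.

A wire carries at least $2M+2-1/100$ units, which is more than the demands of commodities 1 and 2 together. So commodity 3 uses every wire, and all wires have reduced cost exactly zero. A resource edge of type $r$ has reduced cost within $3/100$ of $y_r^*\ge7/8$. So commodity 3 uses no resource edge.

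The length of a path of commodity 2 is a constant depending on its gate plus the reduced costs of its resource edges. A path with two or more resource edges is therefore longer than the one that leaves for $t_2$ after the first. Hence every used path of commodity 2 contains exactly one resource edge, whose type is that of its gate.

Every resource edge carries more than one unit, so commodity 2 uses it. The unique path of commodity 2 that contains this resource edge and no other is therefore shortest. It follows that all resource edges of type $r$ have \emph{exactly} the same reduced cost $y_r$. Thus the normalized cost of commodity 1 is $\vec y^\top\vec B\vec z$ plus a constant, and $\vec z$ minimizes $\vec y^\top\vec B\vec z$ over the cube. Moreover, $y_{H_0}-y_O\ge1/2-6/100>0$.

The flow of commodity 2 on the resource edges of type $r$ equals the flow on the gate of $r$. Consequently,
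\[
(\vec B\vec z)_r=\sum_{e\text{ of type }r}\bar x_e-\bar x_{(s_2,g_r)}-\sum_{i\in I}\max\{-B_{ri},0\}.
\]
The same identity holds for $\vec z^\circ(\mu)$ and $\vec x^\circ(\mu)$. With Lemma~\ref{lem:close}, this proves the first two claims. In particular $\vec z$ is admissible, so it is folded by Lemma~\ref{lem:fold}.
\end{proof}

\paragraph{Counting the Breakpoints.}
It remains to observe that commodity 1 oscillates exponentially often.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $F(u):=\frac53|u|-\frac12$. By Lemma~\ref{lem:exact}, $u_1=U_1$ and $u_i=(U_i+5|u_{i-1}|)/3$. So the $u_i$ are determined by $\bar{\vec x}$ and are continuous functions of $\mu\in[1/8,1]$. They satisfy
\[
\big|u_1-(\mu-\tfrac12)\big|\le\tfrac1{100},\qquad|u_i-F(u_{i-1})|\le\tfrac1{300}.
\]
Hence $|u_{i+2}-F(F(u_i))|\le\frac83\cdot\frac1{300}<\frac1{100}$. Note that $F(F(0))=\frac13$ and $F(F(\pm\frac14))=-\frac{13}{36}$.

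Say that a function \emph{alternates $r$ times} if there are points $\mu_0<\dots<\mu_r$ at which it is alternately at most $-1/4$ and at least $1/4$, in either order. The function $u_1$ alternates once. Suppose that $u_i$ alternates $r$ times. By continuity, we can choose the points so that $u_i=\pm1/4$ at each of them, and find a zero of $u_i$ between any two consecutive ones. At the former points $u_{i+2}<-1/4$, and at the zeros $u_{i+2}>1/4$. So $u_{i+2}$ alternates $2r$ times, and $u_d$ alternates $2^{(d-1)/2}$ times.

On an interval of values $\lambda$ without interior breakpoints, interpolating the equilibria at its ends gives flows with total flow $\vec x(\lambda)$, hence equilibria. For these, the flow of commodity 1 on each chain is affine in $\lambda$. So $\lambda u_d$ is affine in $\lambda$, and $u_d$ is monotone on the interval. There are therefore at least $2^{(d-1)/2}-1$ breakpoints between $1/\tilde q_1$ and $8/\tilde q_1<9$. As $m=\Theta(d)$, the theorem follows.
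\end{proof}

\begin{corollary}\label{cor:dichotomy}
Fix a finite set of origin-destination pairs in which no vertex is both an origin and a destination. Consider all instances with these commodities and with unimodal $\phi$-smooth offsets. Then $\E\,N(\Lambda)$ is bounded by a polynomial in $m$, $T$ and $\phi S$ if and only if the set contains no three disjoint pairs.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{thm:two}. For the other, let $(s_j',t_j')$, $j=1,2,3$, be disjoint pairs. Take the network of Theorem~\ref{thm:three}, with offsets uniform on intervals of length $m^{-C'}$. Add edges $(s_j',s_j)$ and $(t_j,t_j')$ with slope one and offsets uniform on $[11,12]$. Give each remaining pair weight one and a direct edge with slope one and offset uniform on $[0,1]$.

No edge enters an origin or leaves a destination, so a direct edge can be used only by its own commodity. For $\lambda\le9$, it is that commodity's only shortest path. The flow in the original network is thus unchanged. Hence $N(9)=2^{\Omega(m)}$ always holds, while $T=0$ and $\phi S=m^{\bigO(1)}$.
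\end{proof}

\begin{thebibliography}{99}\small
\bibitem{beckmann} M.~Beckmann, C.~B. McGuire, and C.~B. Winsten. \emph{Studies in the Economics of Transportation}. Yale University Press, 1956.
\bibitem{bv} R.~Beier and B.~V\"ocking. Typical properties of winners and losers in discrete optimization. \emph{SIAM J. Comput.} 35, 2006.
\bibitem{bbw} A.~Bernstein, G.~Bodwin, and N.~Wein. Are there graphs whose shortest path structure requires large edge weights? arXiv:2308.13054, 2023.
\bibitem{brunsch} T.~Brunsch, K.~Cornelissen, B.~Manthey, H.~R\"oglin, and C.~R\"osner. Smoothed analysis of the successive shortest path algorithm. \emph{SIAM J. Comput.} 44, 2015.
\bibitem{cds1} R.~Cominetti, V.~Dose, and M.~Scarsini. The price of anarchy in routing games as a function of the demand. arXiv:1907.10101, 2019.
\bibitem{cds2} R.~Cominetti, V.~Dose, and M.~Scarsini. Phase transitions of the price-of-anarchy function in multi-commodity routing games. arXiv:2305.03459, 2023.
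\bibitem{cui} B.~Cui, H.~Li, and X.~Miao. Extending Tardos's theorem to separable convex quadratic programming. arXiv:2610.07465, 2026.
\bibitem{dh} D.~Dadush and N.~H\"ahnle. On the shadow simplex method for curved polyhedra. \emph{Discrete Comput. Geom.} 56, 2016.
\bibitem{federer} H.~Federer. \emph{Geometric Measure Theory}. Springer, 1969.
\bibitem{griesbach} S.~M. Griesbach, M.~Hoefer, M.~Klimm, and T.~Koglin. Information design for congestion games with unknown demand. arXiv:2310.08314, 2023.
\bibitem{itai} A.~Itai. Two-commodity flow. \emph{J. ACM} 25, 1978.
\bibitem{katzenelson} J.~Katzenelson. An algorithm for solving nonlinear resistor networks. \emph{Bell Syst. Tech. J.} 44, 1965.
\bibitem{ks} J.~A. Kelner and D.~A. Spielman. A randomized polynomial-time simplex algorithm for linear programming. In \emph{Proc. STOC}, 2006.
\bibitem{km} V.~Klee and G.~J. Minty. How good is the simplex algorithm? In \emph{Inequalities III}, Academic Press, 1972.
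\bibitem{kw19} M.~Klimm and P.~Warode. Computing all Wardrop equilibria parametrized by the flow demand. In \emph{Proc. SODA}, 2019. arXiv:1805.12383.
\bibitem{kw22} M.~Klimm and P.~Warode. Parametric computation of minimum-cost flows with piecewise quadratic costs. \emph{Math. Oper. Res.} 47(1):812--846, 2022.
\bibitem{ls} Y.~Li and Y.~Singer. The well-tempered Lasso. In \emph{Proc. ICML}, 2018.
\bibitem{murty} K.~G. Murty. Computational complexity of parametric linear programming. \emph{Math. Program.} 19:213--219, 1980.
\bibitem{radzik} T.~Radzik. Fractional combinatorial optimization. In \emph{Handbook of Combinatorial Optimization}, Kluwer, 1998.
\bibitem{st} D.~A. Spielman and S.-H. Teng. Smoothed analysis of algorithms: Why the simplex algorithm usually takes polynomial time. \emph{J. ACM} 51, 2004.
\bibitem{vy} S.~A. Vavasis and Y.~Ye. A primal-dual interior point method whose running time depends only on the constraint matrix. \emph{Math. Program.} 74, 1996.
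\bibitem{vegh} L.~A. V\'egh. A strongly polynomial algorithm for a class of minimum-cost flow problems with separable convex objectives. \emph{SIAM J. Comput.} 45, 2016.
\bibitem{ww} M.~Y. Wang and N.~Wein. Exponential lower bounds for integer-weighted shortest-paths preservers of DAGs. arXiv:2609.12211, 2026.
\bibitem{wardrop} J.~G. Wardrop. Some theoretical aspects of road traffic research. \emph{Proc. Inst. Civil Eng.} 1, 1952.
\bibitem{zadeh} N.~Zadeh. A bad network problem for the simplex method and other minimum cost flow algorithms. \emph{Math. Program.} 5, 1973.
\end{thebibliography}

\end{document}
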